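\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}

\title{Relaxation Rates of Mass-Transport Models with General Chipping Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass-transport models whose chipping rate $g(n)$ depends only on the chip size $n$ have a mean-field steady state with $k$ exponential branches. We study how fast the lattice models reach this state from far away. For every bounded $g$ and every symmetric hopping rule, we bound the relative entropy per site, $h(t)$, with constants independent of volume and dimension. The bound holds at all densities which admit no frozen state. For nearest-neighbor hopping and independent initial masses of finite variance, it gives $h(t)\le t^{-1/2+o(1)}$ in $d=1$ and $h(t)\le t^{-1+o(1)}$ in $d\ge2$. For $g(n)=O(n^{-2})$, we prove matching lower bounds in $d=1,2$, and obtain the exact exponent in every dimension for heavy-tailed initial masses.
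\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The repeated breaking, transport and merging of pieces of matter shapes the behavior of colloids, polymer solutions, granular packings and many other systems. Lattice models reduce these processes to a single move, in which a chip of mass leaves one site and joins another \cite{mkb,emz}. Their analysis usually starts from a mean-field (MF) rate equation for the mass distribution $P(m,t)$. One must then ask whether the lattice model reaches the MF steady state, and how long this takes.

Shrivastav, Banerjee and Puri \cite{sbp} considered models in which a chip of size $n$ breaks off at a rate $g(n)$ independent of the mass left behind. They showed that an exponential distribution solves the MF equations for every such kernel, and that it splits into $k$ branches when all chips have size $k$. From simulations in $d=1,2$, they concluded that these solutions are exact on the lattice. The corresponding product measures are indeed stationary \cite{emz,fgs}, but this says nothing about the approach to them.

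In this paper, we prove a quantitative form of their conclusion for all bounded kernels, with unbiased hopping in any dimension. We control the joint distribution of all the masses, starting from an arbitrary configuration. For kernels $g(n)=O(n^{-2})$, we also determine the relaxation exponents in $d=1,2$, and in all $d$ for heavy-tailed initial masses. The main tool is a Lyapunov function in which the mass distribution screens its own fluctuations. It allows us to work without a monotone coupling, a spectral gap or a logarithmic Sobolev inequality for the lattice model.

The plan of the paper is as follows. In Sec.~\ref{s2}, we define the models and review earlier work. In Sec.~\ref{s3}, we obtain upper bounds, first for one branch and then for $k$ branches. In Sec.~\ref{s4}, we obtain lower bounds. Sec.~\ref{s5} contains a summary and the remaining open cases. Three estimates are proved in the appendices.

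\section{Framework and Earlier Results}
\label{s2}

\subsection{Lattice Models and Steady States}

Each site $x$ of the periodic lattice $\mathbb{Z}_L^d$, with $N=L^d$ sites, carries a mass $m_x\in\{0,1,2,\ldots\}$. For each $1\le n\le m_x$, a chip of size $n$ leaves $x$ at rate $g(n)$. It joins site $y$ with probability $p(y-x)$, where $p(x)=p(-x)$. The standard choice is nearest-neighbor hopping, while a uniform $p$ gives the fully connected lattice.

We assume throughout that $g$ is bounded and not identically zero, and call $n$ {\it allowed} if $g(n)>0$. Let $k$ be the greatest common divisor (gcd) of the allowed sizes, and let $ka$ be the smallest allowed size. The kernels simulated in Ref.~\cite{sbp}, viz., $\delta_{n,k}$, $1$, $n^{-2}$ and $e^{-0.1n}$, all have $a=1$. The kernel $\delta_{n,2}+\delta_{n,3}$ has $k=1$ and $a=2$.

Write $m_x=r_x+k\eta_x$ with $0\le r_x<k$. The residues $r_x$ never change \cite{sbp}. The reduced masses $\eta_x$ follow the same dynamics with the kernel $g(kn)$, whose allowed sizes have gcd 1. Every move has the same rate as its reverse. Hence the product $\mu$ of the geometric distributions $\mu_z(j)=(1-z)z^j$ is stationary for $\eta$.

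Suppose that the initial masses are independent, with common distribution $P(m,0)$ and finite mean $\rho$. Let $S_r$ be the probability of residue $r$. The $k$-branch distribution is
\begin{equation}
\label{branch}
P_*(r+kj)=S_r(1-z)z^j,\qquad z=\frac{\hat\rho}{1+\hat\rho},\qquad
\hat\rho=\frac1k\Big(\rho-\sum_r rS_r\Big).
\end{equation}
For $g(n)=\delta_{n,k}$, this is the MF solution of Ref.~\cite{sbp}, where $z$ is denoted by $s_k$. With $H(\nu|\mu)=\sum\nu\ln(\nu/\mu)$, we measure the distance from it by
\begin{equation}
h(t)=N^{-1}H\big(\mbox{law of }\{m_x(t)\}\,\big|\,P_*^{\otimes N}\big).
\end{equation}
Entropy relative to a product measure is superadditive. By translation invariance, the masses in a cube of side $\ell\le L$ therefore have relative entropy at most $(2\ell)^dh(t)$. For a single site, Pinsker's inequality gives $\sum_m|P(m,t)-P_*(m)|\le\sqrt{2h(t)}$.

If $\hat\rho\le a-1$, the initial state may have $\eta_x\le a-1$ at all sites, and then nothing moves. A general relaxation theorem thus requires $\hat\rho>a-1$.

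\subsection{Earlier Results}

The closest earlier work falls into three groups. \\
1) Evans et al. \cite{emz} identified the kernels with factorized steady states, which include all $g(n)$. Fajfrov\'a et al. \cite{fgs} gave conditions for product invariant measures on $\mathbb{Z}^d$. They classified the translation-invariant steady states when the dynamics is {\it attractive}, i.e., preserves the sitewise order of configurations. This property fails for general $g$, e.g., for $\delta_{n,2}+\delta_{n,3}$. \\
2) Morris \cite{morris} showed that the inverse spectral gap of the 1-chip model is of order $(1+\rho)^2L^2$. Janvresse et al. \cite{jlqy} proved that equilibrium variances decay as $t^{-d/2}$ for zero-range processes with linearly growing rates. Gu and Yang \cite{gy} extended this to non-gradient exclusion processes. These are statements in $L^2$ of the steady state, whereas our initial states have a relative entropy of order $N$. \\
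3) Far from equilibrium, $t^{-d/2}$ tails are predicted by fluctuating hydrodynamics \cite{lux}. Convergence rates are known for symmetric exclusion, where duality is available \cite{fgl}. There are also quantitative hydrodynamic limits \cite{dmow,fgw,mmm}. In particular, Marahrens et al. \cite{mmm} treated attractive zero-range processes with linearly growing rates. They bounded the entropy per site relative to local equilibrium by its initial value plus $CL^{-1/6+\epsilon}$ in $d=1$, or plus $C(\ln L)^{-1/8+\epsilon}$ in $d=2$. That result allows an evolving density profile, which we do not consider, but it needs a small initial entropy.

We know of no published decay rate for $h(t)$ in the present class of models. Our proof borrows several ideas. The control of local averages by entropy production is due to Guo et al. \cite{gpv}, and our quantitative version is close in spirit to that of Jara and Menezes \cite{jm}. The use of $H^{-1}$ norms follows Refs.~\cite{cy,govw}. We write the Dirichlet form in terms of one chip moving in a fixed background, as Hermon and Salez do \cite{hs}. Expanding an entropy in a random order of the sites goes back to Kieffer \cite{kieffer}.

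\section{Relaxation for General Chipping Kernels}
\label{s3}

For functions on the lattice, let $\langle F,F'\rangle=\sum_xF_xF'_x$ and
\begin{equation}
(\Delta F)_x=\sum_yp(y-x)(F_y-F_x),\qquad \cE(F,F')=-\langle F,\Delta F'\rangle,\qquad \cE(F)=\cE(F,F).
\end{equation}
The geometry enters through the resolvent and its diagonal,
\begin{equation}
K_s=(1-s\Delta)^{-1},\qquad \kappa(s)=K_s(x,x)=\frac1N\sum_q\frac1{1+s\omega_q},
\end{equation}
where $\omega_q\ge0$ are the eigenvalues of $-\Delta$. The matrix $K_s$ is stochastic and positive definite, with entries at most $\kappa(s)$. Also, $1-K_s=-s\Delta K_s\le-s\Delta$ as quadratic forms. The function $\kappa(s)$ is nonincreasing, while $s\kappa(s)$ is nondecreasing. For nearest-neighbor hopping, $\omega_q\asymp|q|^2$, where $\asymp$ denotes equality up to constant factors. Thus, for $L\ge t\ge2$,
\begin{equation}
\label{kappa}
\kappa(t)\asymp t^{-1/2}\ \ (d=1),\qquad t^{-1}\ln t\ \ (d=2),\qquad t^{-1}\ \ (d\ge3).
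\end{equation}
We will often use the entropy inequality $\E_\nu X\le H(\nu|\mu)+\ln\E_\mu e^X$.

\subsection{1-branch kernels}
\label{s3a}

We begin with $k=1$, so that $\eta_x=m_x$. Fix $\rho>a-1$ and $z=\rho/(1+\rho)$. In this subsection and the appendices, $C$ and $c$ denote positive constants which depend only on $g$ and $\rho$, and may change from line to line. For a time scale $T>0$, define
\begin{equation}
\label{Psi}
\Psi_T(\eta)=\big\langle\eta-\rho,\,(1+\eta-T\Delta)^{-1}(\eta-\rho)\big\rangle,
\end{equation}
where $\eta$ acts as a diagonal matrix inside the inverse. Without this term, $\Psi_T$ would be the usual squared $H^{-1}$ norm. With it, a large heap contributes only in proportion to its mass.

\begin{theorem}
\label{t1}
Let $k=1$ and $\rho>a-1$. There are constants $C,c,J_0$, depending only on $g$ and $\rho$, with the following property. For any $d,L,p$, any initial configuration $\eta$, any $T>0$ and any integer $J\ge J_0$, the law $\nu_T$ at time $T$ satisfies
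\begin{equation}
\label{main}
H(\nu_T|\mu)\le CJ\,\Psi_T(\eta)+CN\left[J^{17}\kappa(T)+e^{-cJ}\right].
\end{equation}
In particular, $H(\nu_T|\mu)/N\le C\varepsilon\ln^{17}(e+1/\varepsilon)$ with $\varepsilon=\kappa(T)+\Psi_T(\eta)/N$.
\end{theorem}

The second statement follows from the first with $J=\lceil C\ln(e+1/\varepsilon)\rceil$. The parameter $J$ is a cutoff on the mass at a site. We prove Eq.~(\ref{main}) in three steps.

\subsubsection{Evolution of $\Psi_T$}

Let $G=(1+\eta-T\Delta)^{-1}$. This is the Green function of a random walk killed by the masses. Its entries are nonnegative, and $G\le K_T$ holds both entrywise and for quadratic forms. Define the fields
\begin{equation}
v=G1,\qquad w=G(\eta-\rho).
\end{equation}
As $G$ maps the vector $1+\eta$ to the constant vector $1$, we have $0\le v\le1$ and $w=1-(1+\rho)v\in[-\rho,1]$. Pairing $(1+\eta-T\Delta)w=\eta-\rho$ with $w$ and with $1$ gives
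\begin{equation}
\label{ids}
\sum_x(1+\eta_x)w_x^2\le\Psi_T,\qquad \sum_x\big[\eta_x-\rho-(1+\eta_x)w_x\big]=0 .
\end{equation}
Further, $\Psi_T=\langle\eta-\rho,w\rangle$ and $\langle\eta-\rho,v\rangle=\sum_xw_x$, so that
\begin{equation}
\label{Psiv}
\Psi_T=(1+\rho)^2\sum_xv_x+\sum_x(\eta_x-\rho)-(1+\rho)N .
\end{equation}
The kernel enters through the functions
\begin{equation}
u(m)=\sum_{n\le m}ng(n),\qquad W(m)=\sum_{n\le m}n(m-n)g(n),\qquad U(y)=\sum_nng(n)y^n .
\end{equation}

\begin{lemma}
\label{l1}
The generator $\cL$ of the dynamics satisfies $T\cL\Psi_T\le-2\sum_xB(\eta_x,w_x)$, where
\begin{equation}
\label{B}
B(m,w)=(1-w)^2W(m)-(1-w)(\rho+w)u(m)-U(z)\big[m-\rho-(1+m)w\big].
\end{equation}
\end{lemma}

\noindent{\it Proof.} Fix $x$ and $n\le\eta_x$. Let $\zeta=\eta-n\delta_x$, and let $G',v'$ be the quantities $G,v$ for $\zeta$. Putting the chip back at $y$ is a rank-one perturbation. It changes $\sum v'$ by $-nF_y$, and the choice $y=x$ restores $v$. Explicitly,
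\begin{equation}
\label{rankone}
F_y=\frac{(v'_y)^2}{1+nG'_{yy}},\qquad v_x=\frac{v'_x}{1+nG'_{xx}} .
\end{equation}
Thus this chip contributes $-ng(n)(\Delta F)_x$ to $\cL\sum v$.

The definition of $G'$ gives $T(\Delta v')_x=(1+\zeta_x)v'_x-1$, and also
\begin{eqnarray}
T\sum_yp(y-x)(G'_{yy}-G'_{xx})&=&T\sum_yp(y-x)\langle\delta_x-\delta_y,G'(\delta_x-\delta_y)\rangle\nonumber\\
&&+\,2(1+\zeta_x)G'_{xx}-2\nonumber\\
&\le&2(1+\zeta_x)G'_{xx}.
\end{eqnarray}
Here we used $G'\le K_T$, which bounds the sum on the right by $2[1-\kappa(T)]$. Now $F_y\ge2v_xv'_y-v_x^2(1+nG'_{yy})$ for all $y$, with equality at $y=x$. Therefore
\begin{eqnarray}
T(\Delta F)_x&\ge&2v_x\big[(1+\zeta_x)v'_x-1\big]-2nv_x^2(1+\zeta_x)G'_{xx}\nonumber\\
&=&2(1+\eta_x-n)v_x^2-2v_x ,
\end{eqnarray}
by Eq.~(\ref{rankone}). Summing over the chips yields
\[
T\cL\sum_xv_x\le-2\sum_x\big\{[W(\eta_x)+u(\eta_x)]v_x^2-u(\eta_x)v_x\big\}.
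\]
By Eq.~(\ref{Psiv}), mass conservation and $(1+\rho)v=1-w$, this gives the first two terms of Eq.~(\ref{B}). The third term sums to zero by Eq.~(\ref{ids}). \hfill$\Box$

\subsubsection{Three Static Estimates}

The function $B$ has no fixed sign. We will show that its average is essentially nonnegative when little entropy is being produced, and that it then controls the entropy itself.

Fix a finite set $I$ of allowed sizes which contains $a$ and has gcd 1. Let $0<s\le T$. For $n\in I$, define
\begin{equation}
\gamma_{n,x}=\mathbf{1}\{\eta_x\ge n\},\qquad Y_n=K_s\gamma_n,\qquad \xi_x=\big((Y_{n,x})_{n\in I},\,w_x\big).
\end{equation}
The local average $Y_n$ has mean $z^n$ in the steady state. We denote a generic value of $\xi_x$ by $\xi=((y_n),w)\in[0,1]^I\times[-\rho,1]$. On functions of $(m,\xi)$, define the shift
\begin{equation}
(\tau\varphi)(m,\xi)=\mathbf{1}\{m\ge1\}\,\varphi(m-1,\xi).
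\end{equation}
Our first estimate is a pointwise inequality, proved in Appendix~\ref{appA}.

\begin{lemma}
\label{l2}
For $J\ge J_0$, there are functions $\varphi_n(m,\xi)$, bounded by $CJ^3$ and $CJ^3$-Lipschitz in $\xi$, such that for all $m$ and $\xi$,
\begin{equation}
B(m,w)+C(1+m)w^2\ge c\sum_{n\in I}(y_n-z^n)^2+c(m-J)_+-Ce^{-cJ}+\sum_{n\in I}(\tau^n-y_n)\varphi_n .
\end{equation}
\end{lemma}

Next, let $\nu$ be any finitely supported law on configurations, with expectation $\E$. Put $\phi_{n,x}(\zeta)=\sqrt{\nu(\zeta+n\delta_x)}$, regarded as a function of $x$, and define
\begin{eqnarray}
&&H=H(\nu|\mu),\qquad \psi=\E\Psi_T,\qquad D=\sum_{n\in I}\sum_\zeta\cE\big(\phi_n(\zeta)\big),\nonumber\\
&&\cR=sD+N\kappa(s),\qquad V=\E\sum_x\Big[\sum_{n\in I}(Y_{n,x}-z^n)^2+(\eta_x-J)_+\Big].
\end{eqnarray}
The next two estimates are proved in Appendices~\ref{appB} and \ref{appC}.

\begin{lemma}
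\label{l3}
If $n\in I$, $|\varphi|\le1$ and $\varphi$ is 1-Lipschitz in $\xi$, then
\begin{equation}
\Big|\E\sum_x\big[(\tau^n-y_n)\varphi\big](\eta_x,\xi_x)\Big|\le C\sqrt{\cR(\cR+H+\psi)} .
\end{equation}
\end{lemma}

\begin{lemma}
\label{l4}
For $J\ge1$, we have $H\le CJV+CJ^2\cR+CNe^{-cJ}$.
\end{lemma}

\subsubsection{Decay of the Entropy}

We now take $\nu=\nu_t$ with $0<t\le T$. This law is positive on the finite set of configurations reachable from the initial one, and $\mu$ is constant there. The master equation and the inequality $(b-b')\ln(b/b')\ge4(\sqrt b-\sqrt{b'})^2$ give
\begin{equation}
\label{prod}
-\frac{dH}{dt}=\sum_ng(n)\sum_\zeta\cE(\phi_n^2,\ln\phi_n^2)\ge cD .
\end{equation}
Lemmas~\ref{l1}--\ref{l3} and Eq.~(\ref{ids}) yield
\begin{equation}
T\frac{d\psi}{dt}\le-cV+C\psi+CJ^3\sqrt{\cR(\cR+H+\psi)}+CNe^{-cJ}.
\end{equation}
We eliminate $V$ using Lemma~\ref{l4}. We also use $J^3\sqrt{\cR\psi}\le\psi+J^6\cR$, and $J^3\sqrt{\cR H}\le\delta H/J+J^7\cR/\delta$ with a small constant $\delta$. This gives
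\begin{equation}
\label{ode}
T\frac{d\psi}{dt}\le-\frac cJH+C\psi+CJ^7\cR+CNe^{-cJ}.
\end{equation}

Only $\cR$ depends on $s$ here, so we may choose $s=t/M$ with $M\ge1$. By Eq.~(\ref{prod}) and the monotonicity of $s\kappa(s)$,
\[
\cR\le-\frac{Ct}{M}\frac{dH}{dt}+NM\kappa(t).
\]
Multiply Eq.~(\ref{ode}) by $e^{-Ct/T}$ and integrate over $[0,T]$. Since $\psi(T)\ge0$ and $-\int_0^Tt\,(dH/dt)\,dt\le\int_0^TH\,dt$, we obtain
\begin{equation}
\Big(\frac cJ-\frac{CJ^7}{M}\Big)\int_0^TH\,dt\le T\,\Psi_T(\eta)+CJ^7MN\int_0^T\kappa(t)\,dt+CNTe^{-cJ}.
\end{equation}
Take $M$ to be a large multiple of $J^8$, so that the bracket is at least $c/(2J)$. As $\kappa(t)\le\min\{1,T\kappa(T)/t\}$, splitting the integral at $t=Te^{-J}$ gives $\int_0^T\kappa\,dt\le T[e^{-J}+J\kappa(T)]$. Finally, $H(T)\le T^{-1}\int_0^TH\,dt$ by Eq.~(\ref{prod}). This proves Theorem~\ref{t1}. \hfill$\Box$

\subsection{$k$-branch kernels}

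We now return to general $k$ and independent initial masses.

\begin{theorem}
\label{t2}
Let $\hat\rho>a-1$. For any $d,L,p$ and $t>0$,
\begin{equation}
\label{hbound}
h(t)\le C\varepsilon\ln^{17}(e+1/\varepsilon),\qquad
\varepsilon=\kappa(t)+\sum_mP(m,0)\min\{m,\kappa(t)m^2\},
\end{equation}
where $C$ depends only on $g$ and $\hat\rho$.
\end{theorem}

\noindent{\it Proof.} The residues have the same law at time $t$ as under $P_*^{\otimes N}$. Hence $Nh(t)$ is the average relative entropy, with respect to $\mu$, of $\eta(t)$ conditioned on the residues. By convexity, conditioning on the entire initial configuration can only increase it. So we may average Eq.~(\ref{main}) for the reduced model, with $T=t$ and density $\hat\rho$.

It remains to estimate $\E\Psi_t$ at time zero. Let $\kappa=\kappa(t)$, $\eta'_x=\min\{\eta_x,1/\kappa\}$ and $b=\E(\eta_x-\eta'_x)\le\hat\rho$. Equation~(\ref{Psiv}) also holds for real masses, and $\sum v=\langle1,G1\rangle$ decreases when mass is added. Therefore
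\begin{equation}
\Psi_t(\eta)\le\Psi_t(\eta')+\sum_x(\eta_x-\eta'_x)\le\langle\eta'-\hat\rho,K_t(\eta'-\hat\rho)\rangle+\sum_x(\eta_x-\eta'_x).
\end{equation}
By independence,
\[
N^{-1}\E\Psi_t\le\kappa\,\E(\eta'_x)^2+b^2+b\le(1+\hat\rho)\,\E\min\{\eta_x,\kappa\eta_x^2\}\le(1+\hat\rho)\varepsilon .
\]
The choice $J=\lceil C\ln(e+1/\varepsilon)\rceil$ completes the proof. \hfill$\Box$

For nearest-neighbor hopping, dominated convergence shows that $h(t)\to0$ when $t,L\to\infty$ in any manner. Only a finite mean mass is needed for this. If the variance is finite, Eq.~(\ref{kappa}) gives, for all $L\ge t\ge2$,
\begin{equation}
\label{rates}
h(t)\le Ct^{-\min(d,2)/2}\ln^{18}t ,
\end{equation}
where $C$ now depends also on $d$ and $P(m,0)$.

\section{Lower Bounds and Exact Exponents}
\label{s4}

We now show that the exponents given by Theorem~\ref{t2} cannot be improved in general. In this section, constants may depend on $g$, $d$ and $P(m,0)$.

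\begin{theorem}
\label{t3}
Consider nearest-neighbor hopping, with $g(n)=O(n^{-2})$ and $\hat\rho>a-1$. The following hold for all large $t$, uniformly in $L\ge t$.

(a) Let $d=1$ or $2$, and let the initial reduced masses have a finite variance $\sigma^2\ne\hat\rho(1+\hat\rho)$. Then
\begin{equation}
c\,t^{-d/2}(\ln t)^{-20}\le h(t)\le C\,t^{-d/2}(\ln t)^{18}.
\end{equation}

(b) Let $d\ge1$, and let $\sum_{m>j}P(m,0)\asymp j^{-\alpha}$ with $1<\alpha\le2$. Then
\begin{equation}
c\,t^{-\lambda}(\ln t)^{-1}\le h(t)\le C\,t^{-\lambda}(\ln t)^{19},\qquad \lambda=(\alpha-1)\min(d,2)/2 .
\end{equation}
\end{theorem}

Part (a) includes flat initial conditions, for which $\sigma^2=0$. Some restriction is needed there, because $h(t)=0$ when $P(m,0)=P_*(m)$.

\noindent{\it Proof.} The upper bounds follow from Eqs.~(\ref{kappa}) and (\ref{hbound}). In case (b), we use $\varepsilon\le C\kappa^{\alpha-1}\ln(e/\kappa)$. Discarding the residues lowers the relative entropy, so for the lower bounds it suffices to consider the reduced masses. We therefore take $k=1$. The equation of motion and the assumption on $g$ give
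\begin{equation}
\label{motion}
\cL\eta_x=[\Delta u(\eta)]_x,\qquad u(m)\le C\ln(2+m),\qquad \sum_{n\le m}n^2g(n)\le Cm .
\end{equation}

(a) We show that fluctuations on the scale $\ell=\lceil\sqrt t\,\ln^{10}t\rceil$ still have their initial variance. Let $\chi$ be smooth and compactly supported in $(0,1)^d$, with $\int\chi^2=1$. Put $f_x=\ell^{-d/2}\chi(x/\ell)$ and $X(t)=\langle f,\eta(t)-\rho\rangle$. By the central limit theorem, $X$ is asymptotically a centered Gaussian, with variance $\sigma^2$ at time zero and variance $\rho(1+\rho)$ under $\mu$. Now
\begin{equation}
X(t)-X(0)=\int_0^t\langle\Delta f,u(\eta(s))\rangle\,ds+\mathcal{M}_t ,
\end{equation}
where $\mathcal{M}_t$ is a martingale. By Eq.~(\ref{motion}) and $\E\eta_x(s)=\rho$, we have $\E\mathcal{M}_t^2\le Ct\,\cE(f)\le Ct\ell^{-2}$.

The function $\Delta f$ sums to zero, is supported in a cube of side $\ell$, and has $\|\Delta f\|_2\le C\ell^{-2}$. Under $\mu$, the variables $u(\eta_x)$ are independent and sub-Gaussian. Hence $\E_\mu\exp(c\ell^4\langle\Delta f,u\rangle^2)\le2$. The entropy inequality in the cube then gives
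\[
\E\langle\Delta f,u(\eta(s))\rangle^2\le C\ell^{-4}\big[1+\ell^dh(s)\big].
\]
Theorem~\ref{t2} implies $h(s)\le Cs^{-d/2}\ln^{18}t$ for $s\le t$. Thus
\begin{equation}
\E|X(t)-X(0)|\le C\big(t^{1/2}\ell^{-1}+t\ell^{-2}+\ell^{d/2-2}t^{1-d/4}\ln^9t\big)\to0 .
\end{equation}
So the law of $X(t)$ stays at a positive total-variation distance from the law of $X$ under $\mu$. Pinsker's inequality yields $(2\ell)^dh(t)\ge c$, as required.

(b) We show that large heaps have not yet dissolved. In $d=1$, let $\ell=\lceil\sqrt t\,\rceil$ and $f_x=\ell^{-2}(\ell-|x|)_+$. In $d\ge2$, let $\ell=1$ and $f=\delta_0$. In both cases $f$ is a probability vector, $\|\Delta f\|_1\le2\ell^{-2}$, and $f_x\ge\ell^{-d}/2$ on at least $\ell^d$ sites. Put $X(t)=\langle f,\eta(t)\rangle$. Jensen's inequality, and the entropy inequality for $c\sum_x(\eta_x-J)_+$, give
\begin{equation}
\label{tailup}
\E[X(t)-J]_+\le\E[\eta_0(t)-J]_+\le Ch(t)+Ce^{-cJ}.
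\end{equation}
On the other hand, Eq.~(\ref{motion}) implies $u(m)\le J+Ce^{-cJ}(1+m)$. We integrate the equation of motion conditionally on $\eta(0)$, and apply Jensen's inequality again. With $b=J+2tJ\ell^{-2}$,
\begin{eqnarray}
\E[X(t)-J]_++Cte^{-cJ}&\ge&\E[X(0)-b]_+\ \ge\ \sum_x\E[f_x\eta_x(0)-b]_+\nonumber\\
&\ge&\tfrac12\,\E[\eta_0(0)-2\ell^db]_+ .
\end{eqnarray}
Take $J$ to be a large multiple of $\ln t$. Together with Eq.~(\ref{tailup}), this gives
\begin{equation}
\label{taillow}
h(t)\ge c\,\E\big[\eta_0(0)-Ct^{\min(d,2)/2}\ln t\big]_+-Ct^{-2}.
\end{equation}
The claim follows because $\E[\eta_0(0)-j]_+\ge cj^{1-\alpha}$ for large $j$. \hfill$\Box$

Equation~(\ref{taillow}) also applies to a tail $j^{-2}(\ln j)^{-2}$, which has finite variance. Thus the exponent in Eq.~(\ref{rates}) is the best possible under a finite-variance assumption in every dimension.

\section{Summary and Discussion}
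\label{s5}

We have studied mass-transport models with a bounded chipping kernel $g(n)$ and symmetric hopping. Above the freezing threshold $\hat\rho=a-1$, the joint law of the masses relaxes to the product of the $k$-branch distributions in Eq.~(\ref{branch}), where $k$ is the gcd of the allowed chip sizes. The relative entropy per site is bounded in terms of the random-walk quantity $\kappa(t)$ and the roughness $\Psi_t$ of the initial state. This covers every kernel simulated in Ref.~\cite{sbp}.

For $g(n)=O(n^{-2})$, which includes the $k$-chip models, we also found the exact exponents. In $d=1,2$, they equal $d/2$ when the initial variance is finite and differs from its steady-state value. For heavy-tailed initial masses, they equal $(\alpha-1)\min(d,2)/2$ in every dimension.

Several cases remain open. For light-tailed initial masses in $d\ge3$, one expects $h(t)\sim t^{-d/2}$, whereas we prove only $h(t)\le t^{-1+o(1)}$. We have not treated biased hopping, or mobile initial states with $\hat\rho\le a-1$. The powers of the logarithms have not been optimized. Finally, the proof of Lemma~\ref{l1} applies unchanged to mass-dependent kernels $g_m(n)$, so it may be useful for models whose steady state does not factorize.

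\appendix

\section{The Pointwise Inequality}
\label{appA}

Here we prove Lemma~\ref{l2}. Let $f(m,w)=B(m,w)+C_0(1+m)w^2$, with $C_0$ to be chosen.

{\it Large masses.} We first show that, for large $C_0$, there are $c_1,C_1>0$ with
\begin{equation}
\label{lin}
f(m,w)\ge c_1m-C_1\qquad\mbox{for all } m,w.
\end{equation}
Put $b=1-w\in[0,1+\rho]$. The first two terms of Eq.~(\ref{B}) add up to at least
\begin{equation}
\label{terms}
\sum_{n\le m}ng(n)\,b\,\big[b(m-n)-(1+\rho)\big],
\end{equation}
and the third is at least $-U(z)(1+|w|)(1+m)$. For $b>0$, at most $1+(1+\rho)/b$ terms in Eq.~(\ref{terms}) are negative. Their sum is at least $-2(1+\rho)^2\max_{n\le m}ng(n)$. This is at least $-Cm$ since $g$ is bounded, and at least $-C$ if $u(\infty)<\infty$.

For $|w|\le\delta\le1/2$ and any fixed $n_0$, the positive terms add up to at least $(1-\delta)^2u(n_0)m-O(1)$. If $u(\infty)=\infty$, we take $\delta=1/2$ and $n_0$ large. Otherwise, we use $u(\infty)>U(z)$ to arrange that $(1-\delta)^2u(n_0)>(1+\delta)U(z)$. In both cases, Eq.~(\ref{lin}) holds for $|w|\le\delta$. For $|w|>\delta$, it follows from $B\ge-C(1+m)$ by taking $C_0$ large. It stays valid, with the same $c_1$ and $C_1$, if $C_0$ is increased.

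Fix an integer $l$ with $c_1al\ge2C_1+2$, and $\delta_1\in(0,1/4)$ with $(1-2\delta_1)^l\ge1/2$. Let $y_{\max}=(1-\delta_1)^{1/a}$.

{\it Geometric averages.} Under $\mu_y$, the means of $m$, $u$ and $W$ are $R(y)=y/(1-y)$, $U(y)$ and $U(y)R(y)$. Expanding Eq.~(\ref{B}) in $w$, we find
\begin{equation}
\mu_y(f)\ge[U(y)-U(z)][R(y)-\rho]+w\beta(y)+C_0w^2,
\end{equation}
where $\beta(y)=U(z)[1+R(y)]-U(y)[2R(y)+1-\rho]$. The first term is at least $ag(a)z^{a-1}(y-z)^2$. Since $\beta(z)=0$, we have $|\beta(y)|\le C|y-z|$ on $[0,y_{\max}]$. Hence, for large $C_0$,
\begin{equation}
\label{avg}
\mu_y(f)\ge c(y-z)^2,\qquad 0\le y\le y_{\max}.
\end{equation}

{\it Frozen masses.} For $m<a$, both $u$ and $W$ vanish. So, for large $C_0$,
\begin{equation}
\label{frozen}
f(m,w)\ge U(z)(\rho-a+1)-\frac{aU(z)^2}{4C_0}\ge c_2>0,\qquad m<a .
\end{equation}
This is where the condition $\rho>a-1$ enters. We now fix $C_0$, and choose $\delta_0\in(0,1/4)$ with $2\delta_0(c_2+C_1)\le c_2/2$.

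{\it Truncation.} Let $J\ge J_0=al$. Put $f_J=f$ for $m\le J$, and $f_J=c_1J-C_1$ for $m>J$. Then
\begin{equation}
\label{trunc}
f\ge f_J+c_1(m-J)_+,\qquad f_J\ge c_1\min\{m,J\}-C_1 .
\end{equation}
As $|f|+|\partial_wf|\le C(1+m)^3$, we have $|f_J|+|\partial_wf_J|\le CJ^3$. For the same reason, Eq.~(\ref{avg}) holds for $f_J$ up to an error $Ce^{-cJ}$.

{\it Three ranges of $y_a$.} Write $F\equiv F'$ if $F-F'=\sum_n(\tau^n-y_n)\varphi_n$, with $\varphi_n$ obeying the bounds of Lemma~\ref{l2} on the range considered. Note that $\tau^j1=\mathbf{1}\{m\ge j\}$.

1) If $y_a\le2\delta_0$, Eqs.~(\ref{frozen})--(\ref{trunc}) give
\[
f_J\ge c_2-(c_2+C_1)\tau^a1\equiv c_2-(c_2+C_1)y_a\ge c_2/2 .
\]

2) If $y_a\ge1-2\delta_1$, then
\[
f_J\ge c_1al\,\tau^{al}1-C_1\equiv c_1al\,y_a^l-C_1\ge1 ,
\]
because $\tau^a-y_a$ divides $\tau^{al}-y_a^l$.

3) If $\delta_0\le y_a\le1-\delta_1$, put $y=y_a^{1/a}$. Consider the commutative ring of polynomials in $\tau$ whose coefficients are Lipschitz functions of $\xi$ on this range. In it, $y$ is invertible. Modulo the ideal generated by the $\tau^n-y_n$, we have $y_n^a=\tau^{an}=y^{an}$. The quotient of $y_n^a-y^{an}$ by $y_n-y^n$ is a polynomial in $y_n$ and $y$ which is at least $y^{n(a-1)}$, and so is invertible. Thus $\tau^n=y_n=y^n$ modulo the ideal, for all $n\in I$.

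Since $I$ has gcd 1, some consecutive integers $j$ and $j+1$ are both sums of elements of $I$. Then $y^j\tau=\tau^{j+1}=y^{j+1}$ modulo the ideal. It follows that $\tau-y$ and all $y_n-y^n$ lie in the ideal, with coefficients independent of $J$.

Direct substitution, for $m\ge1$ and for $m=0$, shows that
\begin{equation}
f_J-\mu_y(f_J)=(\tau-y)\varphi,\qquad
\varphi(m,\xi)=\sum_{i\ge0}y^i\big[f_J(m+1+i,w)-\mu_y(f_J)\big].
\end{equation}
As $y\le y_{\max}<1$, the function $\varphi$ is bounded and Lipschitz with constant $CJ^3$. Therefore
\[
f_J\equiv\mu_y(f_J)\ge c\sum_n(y^n-z^n)^2-Ce^{-cJ}\equiv c\sum_n(y_n-z^n)^2-Ce^{-cJ}.
\]

The last lower bound also holds in ranges 1 and 2, with a smaller $c$, because $\sum_n(y_n-z^n)^2\le|I|$. We combine the three inequalities using a piecewise-linear partition of unity in $y_a$, which commutes with $\tau$. Together with Eq.~(\ref{trunc}), this proves Lemma~\ref{l2}.

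\section{The Replacement Estimate}
\label{appB}

Here we prove Lemma~\ref{l3}. Write $K=K_s$, $\kappa=\kappa(s)$ and $\phi=\phi_n$. We need two preliminary bounds.

First, let $A_x=A(\eta_x)$, where $A$ has mean zero under $\mu_z$ and takes values in an interval of length 2. Let $X$ be a centered Gaussian vector with covariance $K/2$. By Hoeffding's lemma,
\[
\E_\mu e^{\langle A,KA\rangle/4}=\E_X\E_\mu e^{\langle A,X\rangle}\le\E_Xe^{\|X\|_2^2/2}=\det(1-K/2)^{-1/2}\le e^{N\kappa/2}.
\]
The entropy inequality then gives
\begin{equation}
\label{quad}
\E\langle A,KA\rangle\le4H+2N\kappa .
\end{equation}

Second, add a chip of size $n\in I$ at site $x$. Each $Y_{n',y}$ changes by at most $K(y,x)$. By the resolvent identity, $G\le K_T$ and $v\le1$, the field $v_y$ changes by at most $nK_T(y,x)$. Since $\kappa(T)\le\kappa$,
\begin{equation}
\label{slow}
|\xi_x(\zeta+n\delta_x)-\xi_x(\zeta)|\le C\kappa,\qquad \sum_y|\xi_y(\zeta+n\delta_x)-\xi_y(\zeta)|\le C .
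\end{equation}

Now put $F_y(\eta)=\varphi(\eta_y,\xi_y(\eta))$. By Eq.~(\ref{slow}), the change $\delta F=F(\zeta+n\delta_x)-F(\zeta)$ has $\|\delta F\|_1\le C$, and hence $\|K\delta F\|_\infty\le C\kappa$. We substitute $\eta=\zeta+n\delta_x$ and use $\sum_{\zeta,x}\phi_x^2\le N$, to obtain
\begin{eqnarray}
\E\sum_x(\tau^n\varphi)(\eta_x,\xi_x)&=&\sum_\zeta\langle\phi^2,F(\zeta)\rangle+O(N\kappa),\nonumber\\
\E\langle Y_n,F\rangle=\E\langle\gamma_n,KF\rangle&=&\sum_\zeta\langle\phi^2,KF(\zeta)\rangle+O(N\kappa).
\end{eqnarray}
As $1-K=-s\Delta K$, the quantity to be bounded is $s\sum_\zeta\cE(\phi^2,KF(\zeta))+O(N\kappa)$.

Let $\Gamma_x(F)=\sum_yp(y-x)(F_y-F_x)^2$, so that $\sum_x\Gamma_x=2\cE$. Factorizing $\phi_y^2-\phi_x^2$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{cs}
\Big|s\sum_\zeta\cE(\phi^2,KF(\zeta))\Big|^2\le2sD\cdot s\sum_{\zeta,x}\phi_x^2\,\Gamma_x(KF(\zeta)).
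\end{equation}
For any constant $b$, we have $s\cE(KF)\le\langle F-b,K(F-b)\rangle$, because $K(1-K)\le K$. In particular, $s\Gamma_x(K\delta F)\le2\langle\delta F,K\delta F\rangle\le C\kappa$. Restoring the chip in Eq.~(\ref{cs}) therefore gives
\begin{equation}
\label{restore}
s\sum_{\zeta,x}\phi_x^2\,\Gamma_x(KF(\zeta))\le4\,\E\langle F-b,K(F-b)\rangle+CN\kappa .
\end{equation}
Let $\xi_*=((z^n),0)$, and let $b$ be the mean of $\varphi(\cdot,\xi_*)$ under $\mu_z$. With $A_x=\varphi(\eta_x,\xi_*)-b$, we have $|F_x-b-A_x|\le|\xi_x-\xi_*|$. Using $K^2\le K\le1$ and Eq.~(\ref{ids}),
\begin{equation}
\langle F-b,K(F-b)\rangle\le2\langle A,KA\rangle+2\sum_{n'\in I}\langle\gamma_{n'}-z^{n'},K(\gamma_{n'}-z^{n'})\rangle+2\Psi_T .
\end{equation}
By Eq.~(\ref{quad}), the expectation is at most $C(H+N\kappa+\psi)$. Inserting this in Eqs.~(\ref{cs})--(\ref{restore}) proves Lemma~\ref{l3}.

\section{The Entropy Estimate}
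\label{appC}

Here we prove Lemma~\ref{l4}, again with $K=K_s$ and $\kappa=\kappa(s)$. For finite measures, let $\cH(q,q')=\|\sqrt q-\sqrt{q'}\|_2$ be the Hellinger distance. Its square is jointly convex and homogeneous of degree one. Thus $\cH^2$ is subadditive, and does not increase when we take marginals.

\subsection{A Single Site}

Let $q$ be a probability distribution on $\{0,1,\ldots\}$. We use $r\ln r-r+1\le C(1+\ln_+r)(\sqrt r-1)^2$ with $r=q(j)/\mu_z(j)$. Since $q(j)\le1$, we have $1+\ln_+r\le C[J+(j-J)_+]$. Summing over $j$ with the weights $\mu_z(j)$ gives
\begin{equation}
\label{one1}
H(q|\mu_z)\le CJ\,\cH^2(q,\mu_z)+C\sum_j(j-J)_+q(j)+Ce^{-cJ}.
\end{equation}
We also claim that
\begin{equation}
\label{one2}
\cH^2(q,\mu_z)\le C\sum_{n\in I}\|e_n\|_2^2,\qquad e_n(j)=\sqrt{q(j+n)}-z^{n/2}\sqrt{q(j)} .
\end{equation}
As $I$ has gcd 1, the polynomials $X^n-z^{n/2}$, $n\in I$, have gcd $X-z^{1/2}$. Substitute the left shift of sequences for $X$ in B\'ezout's identity, and apply the result to $\sqrt q$. This gives $\|e_1\|_2\le C\sum_{n\in I}\|e_n\|_2$. Next,
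\[
\sqrt{q(j)}=z^{j/2}\sqrt{q(0)}+\sum_{i<j}z^{(j-1-i)/2}e_1(i).
\]
So $\sqrt q$ lies within $\|e_1\|_2/(1-\sqrt z)$ of a nonnegative multiple of $\sqrt{\mu_z}$. Both $\sqrt q$ and $\sqrt{\mu_z}$ are unit vectors, so their distance is at most twice this. This proves Eq.~(\ref{one2}).

\subsection{The Whole Lattice}

Give the sites independent uniform labels in $[0,1]$, and reveal their masses in decreasing order of the labels. If $x$ has label $\theta$, the set $\cZ$ of sites revealed after it contains each $y\ne x$ independently with probability $\theta$. Let $q_{x,\cZ}$ be the conditional law of $\eta_x$, given the masses outside $\cZ\cup\{x\}$. The chain rule for relative entropy gives
\begin{equation}
\label{chain}
H=\sum_x\int_0^1d\theta\;\E_{\cZ}\,\E\,H(q_{x,\cZ}|\mu_z).
\end{equation}

We use the hidden sites in $\cZ$ as a reservoir of chips. Fix $n\in I$, and let $\pi$ denote the marginal on the sites outside $\cZ$. Consider the measures $Q_y(\zeta)=\nu(\zeta+n\delta_y)$, which have total mass at most 1. For $q=q_{x,\cZ}$,
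\begin{equation}
\E\|e_n\|_2^2=\cH^2(\pi Q_x,z^n\pi\nu),\qquad \pi Q_y=\pi(\gamma_{n,y}\nu)\quad\mbox{for }y\in\cZ .
\end{equation}
Define the weights $b_y=\theta^{-1}K(x,y)\mathbf{1}\{y\in\cZ\}$, and put $\Omega=\sum_yb_y$ and $\bar\gamma=\sum_yb_y\gamma_{n,y}$. We apply the triangle inequality along the sequence of measures
\[
\pi Q_x,\qquad \Omega\,\pi Q_x,\qquad \sum_yb_y\,\pi Q_y=\pi(\bar\gamma\nu),\qquad z^n\pi\nu .
\]
The result is
\begin{equation}
\label{tri}
\E\|e_n\|_2^2\le3(1-\Omega)^2+3\sum_yb_y\cH^2(Q_x,Q_y)+3z^{-n}\,\E(\bar\gamma-z^n)^2 .
\end{equation}

On averaging over $\cZ$, both $\Omega-1$ and $\bar\gamma-Y_{n,x}$ have a mean of modulus at most $\kappa$. Their variances are at most $\theta^{-1}\sum_yK(x,y)^2\le\kappa/\theta$. Moreover, $\E_{\cZ}b_y\le K(x,y)$, and
\[
\sum_{x,y}K(x,y)\cH^2(Q_x,Q_y)=2\sum_\zeta\langle\phi_n,(1-K)\phi_n\rangle\le2sD .
\]
Equations~(\ref{one2}) and (\ref{tri}) therefore give
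\begin{equation}
\sum_x\E_{\cZ}\,\E\,\cH^2(q_{x,\cZ},\mu_z)\le C\big(sD+V+N\kappa/\theta\big).
\end{equation}
We use this for $\theta\ge e^{-J}$, and the trivial bound $2N$ for smaller $\theta$. The integral over $\theta$ is then at most $C(V+J\cR+Ne^{-J})$. Substituting in Eqs.~(\ref{one1}) and (\ref{chain}) proves Lemma~\ref{l4}.

\end{document}
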